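# Robust Steering of n-level Quantum Systems with Drift in Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ticozzi, Ferrante and Pavon defined $\epsilon$-robust steering and found, for an exactly solvable two-level pulse, a time scale logarithmic in $1/\epsilon$. We prove that a duration $O(\log(1/\epsilon))$ suffices for $n$-level systems with a drift that cannot be switched off, bounded controls and one uncertain parameter. The conditions are necessary and sufficient for reaching every analytic target gate at this rate, and the rate is optimal in general. A single scalar control is enough, and no exact gate or rotating wave approximation is used. We apply the result to uncertain field amplitudes and to an uncertain transition frequency.

## 1 Introduction

Let a closed $n$-level system, $n\ge2$, evolve according to

$$i\dot\psi=\Big(H_0(\theta)+\sum_{j=1}^m u_j(t)H_j(\theta)\Big)\psi,\qquad |u_j(t)|\le1. \tag{1}$$

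The parameter $\theta$ is constant but unknown, and lies in a compact interval $\mathcal T$ of positive length. The Hermitian matrices $H_j(\theta)$ are real-analytic near $\mathcal T$. Their traces only affect a global phase, so we take them traceless. Put $A_j=-iH_j\in\mathfrak g:=\mathfrak{su}(n)$, and write $U(\theta)\in SU(n)$ for the propagator of a control of duration $T$.

The task is to steer a unit vector $\psi_0$ to a unit vector $\psi_1$ with a control that does not depend on $\theta$. The probability of failure is

$$P_{err}(\theta)=1-|\langle\psi_1|U(\theta)\psi_0\rangle|^2 .$$

If $G\psi_0=\psi_1$ with $G\in SU(n)$, then $P_{err}\le\|U(\theta)-G\|^2$. It therefore suffices to approximate gates.

## 2 Robustness in logarithmic time

Following [1], a control is *$\epsilon$-robust* if $P_{err}\le\epsilon$ on all of $\mathcal T$. Let $T_\epsilon$ be the infimum of the durations of such controls. In [1], robustness is evaluated for three two-level pulses. For the Allen–Eberly pulse, whose support is infinite, a time scale proportional to $\log(1/\epsilon)$ is found.

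Later work falls into three groups.

- Ensemble controllability [2, 3] shows that robust controls exist for Bloch-type systems.
- Composite pulses cancel amplitude errors to any order [4], and do so with optimal length for a qubit whose pulse phases are exact [5]. The multi-qubit extension [6] needs an error-free Hamiltonian or two noncommuting Hamiltonians with the same error. Related synthesis problems are studied in circuit and query models in [7, 8].
- For a drift and one bounded real control, robust transfer between eigenstates is proved in [9, 10], with an error that decays as a power of $1/T$. The $n$-level result [10] requires separated transition frequencies.

Our contribution is an exponential decay of the error for the general system (1). Consider three conditions.

- **(H1)** For each $\theta\in\mathcal T$, the matrices $A_0(\theta),\dots,A_m(\theta)$ generate the Lie algebra $\mathfrak g$.
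- **(H2)** The functions $\operatorname{tr}(\operatorname{ad}A_{j_1}\cdots\operatorname{ad}A_{j_k})$ separate the points of $\mathcal T$, and at each point one of them has nonzero derivative.
- **(H3)** For each $t>0$, the function $e^{-tA_0(\theta)}$ is a uniform limit of propagators on $\mathcal T$.

Condition (H3) asks for no rate. It always holds if $H_0$ does not depend on $\theta$, because the free evolution is then recurrent.

**Theorem 1.** *Conditions (H1)–(H3) hold if and only if, for every real-analytic $G:\mathcal T\to SU(n)$, there is $C_G$ with the following property. For every $\epsilon\in(0,1/2]$, some control of duration at most $C_G\log(1/\epsilon)$ satisfies*

$$\max_{\theta\in\mathcal T}\|U(\theta)-G(\theta)\|\le\epsilon .$$

*One constant then serves all constant gates $G$. In particular, $T_\epsilon\le C\log(1/\epsilon)$ for all $\psi_0,\psi_1$.*

The order is optimal, by a standard extrapolation argument.

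**Proposition 2.** *Let the $H_j$ be affine in $\theta$. Suppose that at some $\theta_0\in\mathbb R$ every control has $P_{err}(\theta_0)\ge p_0>0$. Then $T_\epsilon\ge c\log(1/\epsilon)$ for small $\epsilon$, with $c>0$.*

*Proof.* Let $v(\theta)$ be the component of $U(\theta)\psi_0$ orthogonal to $\psi_1$, for an $\epsilon$-robust control. Duhamel's formula and unitarity give $\|v^{(k)}\|\le(CT)^k$ on $\mathbb R$. Interpolating $v$ at $k$ equally spaced points of $\mathcal T$ and evaluating at $\theta_0$ gives

$$\sqrt{p_0}\le C^k\sqrt\epsilon+(CT/k)^k .$$

Take $k=\lfloor c'\log(1/\epsilon)\rfloor$ with $c'$ small. For small $\epsilon$ the first term is below $\sqrt{p_0}/2$, which forces $T\ge c''k$. ∎

## 3 Construction of the control strategy

Assume (H1)–(H3). We first obtain a crude bound on the duration. We then prove a recursion that multiplies the number of correct digits by an arbitrarily large factor, while using only a fixed number of controls of the previous accuracy.

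### 3.1 Notation

A *word* $w$ is the propagator of a piecewise constant admissible control, and $|w|$ is its duration. Every propagator is a uniform limit of words. Products of words are words, but inverses need not be.

Matrices carry the Hilbert–Schmidt norm, and linear maps of $\mathfrak g$ the induced operator norm. For a power series $F=\sum_kF_kz^k$ put

$$\|F\|_\rho=\sum_k\|F_k\|e^{k\rho}.$$

Let $\mathcal W_\rho$ be the Banach algebra of matrix series with finite norm, and $\mathfrak g_\rho$ the subspace with coefficients in $\mathfrak g$. We call $\rho$ the radius. For small $x,x'\in\mathfrak g_\rho$, uniformly in $\rho$,

$$\begin{aligned}\log(e^xe^{x'})&=x+x'+O(\|x\|\|x'\|),\\ \log(e^xe^{x'}e^{-x}e^{-x'})&=[x,x']+O\big(\|x\|\|x'\|(\|x\|+\|x'\|)\big).\end{aligned}\tag{2}$$

A series close to $I$ that is $SU(n)$-valued for real $z$ has its logarithm in $\mathfrak g_\rho$.

Let $\mathcal Z$ be the finite set of matrices $\frac i2\sigma_x,\frac i2\sigma_y,\frac i2\sigma_z$ acting on any pair of levels. It spans $\mathfrak g=[\mathfrak g,\mathfrak g]$, so there are linear maps $E_Z$ with

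$$X=\sum_{Z\in\mathcal Z}[Z,E_ZX]\qquad(X\in\mathfrak g). \tag{3}$$

Put $B_0=A_0$ and $B_j=A_0+A_j$ for $j\geq1$. By (H1), $\Omega=-\sum_j(\operatorname{ad}B_j)^2$ is positive definite on $\mathcal T$. With $N_j=(\operatorname{ad}B_j)\Omega^{-1}$ we have

$$x=\sum_{j=0}^m[N_jx,B_j]. \tag{4}$$

The letter $C$ denotes constants that depend only on the system and on the coordinate fixed in Lemma 4. Any further dependence is shown by a subscript.

### 3.2 Undoing a word

Let $\gamma_1,\gamma_2$ be the clock and shift matrices, scaled to have determinant one. They generate a finite group whose quotient $\Gamma$ by its centre satisfies $\sum_{\gamma\in\Gamma}\operatorname{Ad}_\gamma X=0$ for traceless $X$.

The next lemma combines the Eulerian cycles of Viola and Knill [11] with the self-correcting inverses of [12]. It holds in $\mathcal W_\rho$, and also for the supremum norm on a complex neighbourhood of $\mathcal T$.

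**Lemma 3.** *There is $\eta_0>0$, depending only on $n$, with the following property. Fix words $g_1,g_2$ within $\eta_0$ of $\gamma_1,\gamma_2$. For each word $w$ within $\eta_0$ of $I$ and each $\eta\le1/2$, there is a word $\bar w$ with*

$$\|w\bar w-I\|\le\eta,\qquad|\bar w|\le\eta^{-C}(|g_1|+|g_2|+|w|).$$

*Proof.* Put $g_3=w$ and $\gamma_3=I$. Suppose that words $h_i$ satisfy $g_ih_i=I+e_i$, with $\beta=\max_i\|e_i\|\le C\eta_0$. Fixed powers of the $g_i$ provide an initial choice.

Take an Eulerian circuit $i_1,\dots,i_N$, based at the identity, of the directed Cayley graph of $\Gamma$ with generators $\gamma_1,\gamma_2,\gamma_3$. With $p_k=g_{i_1}\cdots g_{i_k}$,

$$g_{i_1}\cdots g_{i_N}h_{i_N}\cdots h_{i_1}=I+\sum_{k=1}^N\operatorname{Ad}_{p_{k-1}}e_{i_k}+O(\beta^2).$$

Each edge $(\gamma,i)$ occurs once, so the sum equals $\sum_i\sum_\gamma\operatorname{Ad}_\gamma e_i+O(\eta_0\beta)$. Since $\det(I+e_i)=1$, we have $\operatorname{tr}e_i=O(\beta^2)$. The whole product is therefore $I+O(\eta_0\beta)$.

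The circuit can start with any letter $i$, and deleting that first letter gives a new $h_i$. For small $\eta_0$ this halves $\beta$ and multiplies the duration by a bounded factor. Iterating proves the lemma. ∎

**Lemma 4.** *Given $G$, there are $b\in(0,1/2]$ and a holomorphic coordinate $\theta=\chi(z)$, real for real $z$, such that:*

- *$\mathcal T\subset\chi([-1,1])$;*
- *the series of $A_j$, $N_j$ and $G$ have finite norm at radius $3b$;*
- *every $e^f$ with $f\in\mathfrak g_{3b}$ is a limit of words in $\mathcal W_{3b}$.*

*Proof.* Let $\mathfrak l$ be the real Lie algebra of functions generated by the $A_j$. Let $\mathcal A$ be the associative algebra generated by the $\operatorname{ad}A_j$, and $\mathfrak t$ the unital algebra generated by the traces of its elements.

*Density of $\mathfrak l$.* We use a trace identity of Razmyslov [13]. With $N=(\dim\mathfrak g)^2$, consider the Capelli polynomial

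$$\kappa(x;v)=\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\,v_0x_{\pi(1)}v_1\cdots x_{\pi(N)}v_N .$$

It is alternating in $N=\dim\operatorname{End}\mathfrak g$ arguments. Hence, for $a\in\mathcal A$,

$$\sum_i\kappa(x_1,\dots,ax_i,\dots,x_N;v)=(\dim\mathfrak g)\operatorname{tr}(a)\,\kappa(x;v).$$

So the span $\mathcal I$ of its values on $\mathcal A$ is a $\mathfrak t$-module, and so is the span of $\mathcal I\mathfrak l$, which lies in $\mathfrak l$.

By (H1) and Burnside's theorem, $\mathcal A(\theta)=\operatorname{End}\mathfrak g$ for $\theta\in\mathcal T$. Let the $x_i$ list the matrix units, and choose matrix units $v_i$ for which only the identity permutation survives. This produces any matrix unit, so $\mathcal I(\theta)=\operatorname{End}\mathfrak g$. By compactness, finitely many $X_i\in\mathcal I\mathfrak l$ span $\mathfrak g$ at every point of $\mathcal T$. Each $Z\in\mathcal Z$ is then $\sum_is_iX_i$, with real-analytic scalar functions $s_i$.

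By (H2) and compactness, finitely many traces embed a neighbourhood of $\mathcal T$ into some $\mathbb R^k$. Using an analytic tubular neighbourhood, we can write $\theta$ and the $s_i$ as analytic functions of these traces. Compact subsets of $\mathbb R^k$ are polynomially convex. The Oka–Weil theorem therefore makes $\theta$ and the $s_i$ uniform limits of elements of $\mathfrak t$ on a complex neighbourhood $\mathcal U$ of $\mathcal T$. Thus the closure of $\mathfrak l$ on $\mathcal U$ contains all $\mathfrak g$-valued polynomials in $\theta$.

*Density of words.* By the product and commutator formulas, the functions $f$ for which $e^{tf}$ is a limit of words for all real $t$ form a closed Lie algebra.

For uniform convergence on $\mathcal T$, this algebra contains $A_0$ by (H3). It contains the other $A_j$ by the product formula, and hence all constants. So some words $g_1,g_2$ are within $\eta_0/2$ of $\gamma_1,\gamma_2$ on $\mathcal T$. After shrinking $\mathcal U$, they are within $\eta_0$ on $\mathcal U$.

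Lemma 3, applied on $\mathcal U$ to $e^{tB_j}$ for small $t>0$, shows that $e^{-tB_j}$ is a limit of words on $\mathcal U$. The same then holds for $e^f$, for every $\mathfrak g$-valued polynomial $f(\theta)$.

Finally, take a thin ellipse around $\mathcal T$, with closure in $\mathcal U$, on which $G$ and the $N_j$ are holomorphic. Let $\chi$ be a real-symmetric conformal map onto it from a disc $|z|<R$, scaled so that $R>1$ and $\mathcal T\subset\chi([-1,1])$. Choose $b\le1/2$ with $3b<\log R$. By Runge's theorem, polynomials in $\theta$ are dense in $\mathfrak g_{3b}$. Uniform convergence on the ellipse implies convergence in $\mathcal W_{3b}$. ∎

We now fix words $g_1,g_2$ within $\eta_0$ of $\gamma_1,\gamma_2$ in $\mathcal W_{3b}$. Lemma 3 is then available at every radius in $[0,3b]$.

### 3.3 A polynomial bound

For $0\le r\le3b$, define

$$F_r(L,\delta)=1+\sup_{0\le\rho\le r}\ \sup_{\|f\|_{\rho+\delta}\le1}\ \inf\{|w|:\|w-e^f\|_\rho\le e^{-L}\},$$

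where $f\in\mathfrak g_{\rho+\delta}$. This is finite, because truncating $f$ reduces the targets to a compact set of polynomials, to which Lemma 4 applies. A target $e^f$ with $\|f\|_{\rho+\delta}\le C$, or a bounded product of such targets, can be reached in time $CF_r(L,\delta)$ with error $Ce^{-L}$.

**Lemma 5.** *For $L\ge1$ and $0<\delta\le b$, we have $F_b(L,\delta)\le e^{CL}\delta^{-C}$.*

*Proof.* *(a) Improving the accuracy.* This is the Solovay–Kitaev step [14]. Let $\|f\|_{\rho+2\delta}\le1$ and $\eta=e^{-L}$, with $L$ at least a large constant $L_0$. Approximate $e^f$ at radius $\rho+\delta$ by a word $w$, so that $e^f=e^\varphi w$ with $\|\varphi\|_{\rho+\delta}\le C\eta$.

For each $Z$, approximate $\exp(\sqrt\eta Z)$ and $\exp(E_Z\varphi/\sqrt\eta)$ within $\eta$ at radius $\rho$. Invert these words within $\eta^2$ by Lemma 3. By (2) and (3), the product of their group commutators is $e^\varphi+O(\eta^{3/2})$. Hence

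$$F_r(4L/3,2\delta)\le e^{CL}F_{r+\delta}(L,\delta).$$

Iteration gives, for $L\ge L_0$ and $r+\delta\le3b$,

$$F_r(L,\delta)\le e^{CL}F_{r+\delta}(L_0,\delta/L^3). \tag{5}$$

*(b) Reducing the margin $\delta$.* Let $y=e^{-\rho}z$, so that $\|y^k\|_\rho=1$. Put $d=\lfloor1/\delta\rfloor$, and let $a$ be the reciprocal of a large integer.

We claim the following, as long as $C^{k+1}a$ is small. For each polynomial $f$ of degree at most $2^kd$ with $\|f\|_\rho\le1$, there is a word $\exp(a(f+e))$ with $\|e\|_\rho\le C^{k+1}a$ and duration at most $C_{a,k}F_r(2\log(1/a),\delta)$.

For $k=0$ this holds because $\|af\|_{\rho+\delta}\le1$. For the inductive step, write

$$f=f_0+y^{2^kd}f_1=f_0+\sum_Z[y^{2^kd}Z,E_Zf_1],$$

where $f_0,f_1$ have degree at most $2^kd$ and norm at most one. Fix an integer $\lambda\ge\max_Z\|E_Z\|$. Form the group commutator of the words for $y^{2^kd}Z$ and $E_Zf_1/\lambda$, with inverses accurate to $a^3$, and raise it to the power $\lambda/a$. Multiply these words over $Z$, together with the word for $f_0$. By (2), the error bound grows by a constant factor. This proves the claim.

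Now fix $l$, take $a$ of size $C^{-l}$ with $C$ large, and raise the word to the power $1/a$. The result is within $e^{-L_0}/2$ of $e^f$. A series of norm at most one at radius $\rho+C\delta2^{-l}$ has a sufficiently small tail beyond degree $2^ld$ at radius $\rho$. Together with (5), this gives

$$F_r(L_0,C\delta2^{-l})\le C_l\,F_r(Cl,\delta)\le C_l\,F_{r+\delta}\big(L_0,\delta/(Cl)^3\big).$$

Choose $l$ so that $C2^{-l}\le\frac12(Cl)^{-3}$. For small $\delta$ we obtain

$$F_r(L_0,\delta/2)\le CF_{r+C\delta}(L_0,\delta).$$

Iterate this up to a small fixed margin $\delta_0$. The increments of $r$ form a geometric series, whose sum is below $b$ if $\delta_0$ is small. Thus $F_{2b}(L_0,\delta)\le C\delta^{-C}$, and (5) finishes the proof. ∎

### 3.4 The main recursion

**Proposition 6.** *There are constants $q,\alpha\ge1$, independent of $\mu$, such that for every $\mu\ge1$,*

$$F_r(\mu L,2\delta)\le q\,F_{r+\delta}(L,\delta)+C_\mu\,\delta^{-\alpha}L$$

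*whenever $L\ge L_\mu$ and $r+2\delta\le b$.*

*Proof.* Let $\delta\le\rho\le r+\delta$ and $\|f\|_{\rho+\delta}\le1$. We must approximate $e^f$ within $e^{-\mu L}$ at radius $\rho-\delta$. Unlabelled norms in this proof are at radius $\rho$, and $y=e^{-\rho}z$.

We use a small constant $\tau$, then a large constant $C_1$, then a larger constant $C_2$. None depends on $\mu$. Put

$$D=\lfloor L/C_1\rfloor,\qquad d=\lceil C_2\mu/\delta\rceil .$$

Let $J$ be the least multiple of $2n$ with $J\ge e^{2d\delta}$, and put $\eta=\tau e^{-d\delta}/J$. Then $e^{d\delta}$, $J$ and $1/\eta$ are at most $C_\mu$. We may assume $e^{-d\delta}\le\tau$.

**Step 1. A word with adjustable durations.** Suppose a word has marked factors $e^{B_{j_\nu}}$, and let $p_\nu$ be the part of the word to the left of the $\nu$th one. Changing their durations from $1$ to $1+s_\nu$ multiplies the word on the left by exactly

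$$\prod_\nu\exp(s_\nu Y_\nu),\qquad Y_\nu=\operatorname{Ad}_{p_\nu}B_{j_\nu}. \tag{6}$$

We construct a marked word $K$ with $\|K-I\|_{\rho+\delta}\le C\eta$, $\|Y_\nu\|\le C$ and $|K|\le C_\mu\delta^{-C}$. It comes with linear functionals $s_\nu(c)$ on $\mathfrak g$-valued polynomials $c$ of degree less than $2d$, such that

$$\mathcal Y(c):=\sum_\nu s_\nu(c)Y_\nu=c+O(\tau\|c\|),\qquad\sum_\nu|s_\nu(c)|\le C_\mu\|c\|. \tag{7}$$

Let $x=y^kX$, where $k<2d$ and $X$ runs over an orthonormal basis of $\mathfrak g$. Choose $a\le\tau$, with $1/a\le C_\mu$, so that $\|aN_jx\|_{\rho+2\delta}\le1$ for all $x,j$.

For each $x$, each $j$ and each $\xi\in\{aN_jx,0\}$, form a block $he^{B_j}h'$ with its middle factor marked. Here $h$ and $h'$ are words approximating $e^\xi$ and $e^{-B_j}e^{-\xi}$ within $a^2\eta/d$ at radius $\rho+\delta$. Let $K$ be the product of these $O(d)$ blocks. Lemma 5 bounds its duration as required.

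For each block, $Y_\nu=B_j+[\xi,B_j]+O(a^2)$. If $c=\sum c_xx$, give the two blocks belonging to $(x,j)$ the values $s_\nu=c_x/a$ and $-c_x/a$, respectively. Then (4) gives (7).

**Step 2. A periodic word with a regular eigenbasis.** Fix $Z\in\mathcal Z$, and work in an orthonormal eigenbasis of $Z$. Let

$$\Lambda_0=\frac{2\pi i}{n}\operatorname{diag}\Big(k-\frac{n+1}2\Big)_{k=1}^n .$$

Then $e^{\Lambda_0}$ has distinct eigenvalues and $e^{J\Lambda_0}=I$.

Since $\|(\tau/J)y^dZ\|_{\rho+2\delta}\le\tau$, Lemma 5 gives a word $W_1$ within $\eta$ of $\exp(\Lambda_0+(\tau/J)y^dZ)$ at radius $\rho+\delta$. Put $W=KW_1$, so that $|W|\le C_\mu\delta^{-C}$.

For $x$ off-diagonal and $\Lambda$ diagonal in $\mathfrak g_{\rho+\delta}$, consider the map

$$(x,\Lambda)\mapsto\log\big(e^xe^{\Lambda_0+\Lambda}e^{-x}e^{-\Lambda_0}\big).$$

Its derivative at zero is $(1-\operatorname{Ad}_{e^{\Lambda_0}})x+\Lambda$, which is invertible. The inverse function theorem applies uniformly in the radius, and gives

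$$W=V\exp\big(\Lambda_0+(\tau/J)y^dZ+\Lambda'\big)V^{-1},$$

where $V=e^x$, $\Lambda'$ is diagonal, and $\|x\|_{\rho+\delta}+\|\Lambda'\|_{\rho+\delta}\le C\eta$.

Consequently the word $\hat W=W^J$ satisfies

$$\hat W=\exp\big(\tau(y^dZ+E)\big),\qquad\|E\|\le Ce^{-d\delta}.$$

Define $M=-\tau^{-2}(\operatorname{Ad}_{\hat W}-1)^2$ and $Q=-(\operatorname{ad}Z)^2$. Then

$$\|M-y^{2d}Q\|\le C\tau,\qquad\|M\|_{\rho-\delta}\le Ce^{-2d\delta}. \tag{8}$$

The operator $Q$ is symmetric, with eigenvalues in $\{1,\frac14,0\}$. Let $P$ be the orthogonal projection onto its eigenspace for $1$. It commutes with conjugation by diagonal matrices. Hence $\tilde P=\operatorname{Ad}_VP\operatorname{Ad}_V^{-1}=P+O(\tau)$ commutes exactly with $M$.

**Step 3. Closing the path.** Let $\sigma_0\in SU(n)$ be a scalar multiple of the cyclic shift, and put $\sigma=V\sigma_0V^{-1}$. For any diagonal $\Delta$ we have $(\Delta\sigma_0)^n=\pm(\det\Delta)I$. This gives the exact echo identity

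$$(\hat W^{2D}\sigma)^{2n}=I.$$

The matrix $\sigma$ has a bounded logarithm at the larger radius $\rho+\delta$. This is why $\hat W$ was built as a power of $W$. There is thus a word $\sigma'$ of duration at most $CF_{r+\delta}(L,\delta)$ with $\|\sigma'-\sigma\|\le Ce^{-L}$.

Put $\Phi_Z=(\hat W^{2D}\sigma')^{2n}$. Since $\|\hat W^{2D}\|\le C^D$,

$$\|\Phi_Z-I\|\le C^De^{-L}. \tag{9}$$

In the leftmost $\hat W^{2D}$ of $\Phi_Z$, keep the marks of the leftmost $K$ in each copy of $\hat W$. Remove all other marks.

**Step 4. Solving the linearized problem.** We use a Weierstrass division by $M$. Suppose $g=\tilde Pg\in\mathfrak g_\rho$. Write $Pg=c+y^{2d}g'$ with $\deg c<2d$. By (7) and (8),

$$g=\tilde P\mathcal Y(c)+M\tilde Pg'+O(\tau\|g\|),$$

and the error again lies in the range of $\tilde P$. For small $\tau$, a Neumann series gives an exact decomposition, linear in $g$:

$$g=\tilde P\mathcal Y(c_0)+Mg_1,\qquad Pc_0=c_0,\quad\tilde Pg_1=g_1,\quad\|c_0\|+\|g_1\|\le\tfrac32\|g\|.$$

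Repeating this $D$ times gives

$$g=\sum_{k<D}M^k\tilde P\mathcal Y(c_k)+M^Dg_D,\qquad\|c_k\|\le(\tfrac32)^{k+1}\|g\|,\quad\|g_D\|\le(\tfrac32)^D\|g\|.$$

We have $\|(1-\tilde P)\mathcal Y(c_k)\|\le C\tau\|c_k\|$ and $\|M(1-\tilde P)\|\le1/3$. Deleting $\tilde P$ from the sum therefore changes it by only $O(\tau\|g\|)$, uniformly in $D$.

Now let $Z$ vary. The ranges of the projections $P_Z$ span $\mathfrak g$, so $\sum_ZP_Z$ is invertible. Every $g\in\mathfrak g_\rho$ is therefore $\sum_Z\tilde P_Zg_*+O(\tau\|g\|)$, with $g_*=(\sum_ZP_Z)^{-1}g$. A second Neumann series gives

$$g=\sum_Z\sum_{k<D}M_Z^k\,\mathcal Y(c_{Z,k})+\mathcal Rg .$$

All terms are linear in $g$, and $\|c_{Z,k}\|\le C^D\|g\|$. By (8),

$$\|\mathcal Rg\|_{\rho-\delta}\le(Ce^{-2d\delta})^D\|g\|. \tag{10}$$

Each $M_Z^k$ is a real polynomial of degree $2k$ in $\operatorname{Ad}_{\hat W_Z}$, whose coefficients have absolute sum $(2/\tau)^{2k}$. Expanding these polynomials, we obtain

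$$g-\mathcal Rg=\sum_Z\sum_{t<2D}\operatorname{Ad}_{\hat W_Z}^t\mathcal Y(c^{Z,t}),\qquad\sum_{Z,t}\|c^{Z,t}\|\le C^D\|g\|. \tag{11}$$

**Step 5. The nonlinear correction.** Choose a word $w$ of duration at most $F_{r+\delta}(L,\delta)$ with $\|w-e^f\|\le e^{-L}$. Put $\Phi=(\prod_Z\Phi_Z)\,w$. By (9),

$$e^f=e^\varphi\Phi,\qquad\|\varphi\|\le C^De^{-L}.$$

Given a small $g\in\mathfrak g_\rho$, change the marked durations in copy number $t=0,\dots,2D-1$ of $\hat W_Z$ by $s_\nu(c^{Z,t})$. The changes have absolute sum at most $C_\mu C^D\|g\|$, and the corresponding fields in (6) have norm at most $C^D$. By (6), (9) and (11), the new word is

$$\exp\big(g-\mathcal Rg+\mathcal N(g)\big)\,\Phi .$$

Here $\mathcal N(0)=0$. The map $\mathcal N$ collects the terms of order at least two in the logarithm of (6), together with the linear error caused by the prefixes $\Phi_Z\ne I$. Its Lipschitz constant on the ball $\|g\|\le2\|\varphi\|$ is at most $C_\mu C^D(e^{-L}+\|\varphi\|)$.

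Choose $C_1$ so that every factor $C^D$ above is at most $e^{L/4}$. For $L\ge L_\mu$, the Lipschitz constant is then below $1/2$, and the changes of duration have absolute sum below one. By the contraction principle, some $g$ in the ball satisfies $g+\mathcal N(g)=\varphi$.

For this $g$, the new word is admissible and equals $e^{\varphi-\mathcal Rg}\Phi$. By (10), its distance from $e^f$ at radius $\rho-\delta$ is at most

$$C\,(Ce^{-2C_2\mu})^{\lfloor L/C_1\rfloor}\le e^{-\mu L},$$

once $C_2$ is large enough.

The word consists of $w$, a fixed number of words $\sigma'$, and $O(DJ)$ words $W$. Its duration is therefore at most $qF_{r+\delta}(L,\delta)+C_\mu\delta^{-\alpha}L$. The number $q$ and the exponent $\alpha$, which comes from Lemma 5, do not depend on $\mu$. ∎

### 3.5 Proof of Theorem 1

*Sufficiency.* Increase $\alpha$, if necessary, so that it also bounds the exponent of $1/\delta$ in Lemma 5. Fix $\mu=2^{\alpha+1}q$. For an integer $s\ge1$ and $0\le k\le s$, put

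$$\delta_k=b2^{-k},\qquad t_k=F_{b-\delta_k}(\mu^{s-k}L_\mu,\delta_k).$$

Proposition 6 gives $t_k\le qt_{k+1}+C\,2^{\alpha k}\mu^{s-k}$, and Lemma 5 gives $t_s\le C\,2^{\alpha s}$. Therefore

$$t_0\le C\mu^s\sum_{k=0}^s\Big(\frac{2^\alpha q}{\mu}\Big)^k\le2C\mu^s .$$

By monotonicity, $F_0(L,b)\le CL$ for all $L\ge1$.

Join $I$ to $G|_{z=0}$ in $SU(n)$, and then follow the path $G(tz)$, $0\le t\le1$. Subdividing this path writes $G$ as a finite product of factors $e^f$ with $\|f\|_b\le1$. Approximate each factor. The norm $\|\cdot\|_0$ dominates the supremum on $\mathcal T$, where all factors are unitary and their errors add. For constant $G$, both the coordinate and the number of factors can be chosen independently of $G$.

*Necessity.* Condition (H1) is the classical rank condition for controllability at a fixed $\theta$. Condition (H3) follows by taking $G=e^{-tA_0}$.

For (H2), take $G=\exp(\phi(\theta)Z)$, with $Z\in\mathcal Z$ and $\phi$ affine and increasing with values in $(0,\pi)$. Then $\operatorname{tr}\operatorname{Ad}_G$ has nonvanishing derivative on $\mathcal T$. By the Dyson series, each $\operatorname{tr}\operatorname{Ad}_U$ is a $C^1$ limit of linear combinations of a constant and the traces in (H2).

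The approximations to $G$ have error $\epsilon$ and second derivatives $O(\log^2(1/\epsilon))$. By interpolation, they converge to $G$ in $C^1$. So the traces can neither all agree at two points nor all have zero derivative at one point. ∎

## 4 Some applications

### 4.1 An uncertain field amplitude

Consider

$$H=H_0+\theta\sum_ju_j(t)H_j,\qquad\mathcal T\subset(0,\infty),$$

where the known matrices $iH_0,\dots,iH_m$ generate $\mathfrak{su}(n)$. Condition (H1) is then immediate. Condition (H2) holds because $\operatorname{tr}(\operatorname{ad}A_j)^2$ is a nonzero multiple of $\theta^2$ for some $j\geq1$. Condition (H3) holds by recurrence.

If the ray of $\psi_1$ is not in the closure of the free orbit of $\psi_0$, Proposition 2 applies with $\theta_0=0$. Hence

$$T_\epsilon=\Theta\big(\log(1/\epsilon)\big).$$

Ordinary controllability thus implies robust controllability at the optimal order. This holds for any such interval $\mathcal T$, for $m=1$, and with degenerate levels or resonant transitions.

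### 4.2 Several independent amplitudes

Let $H=H_0+\sum_j\theta_ju_j(t)H_j$, with $(\theta_1,\dots,\theta_m)$ in a compact box in $(0,\infty)^m$, and with $H_0$ known and diagonal. Assume the following.

- Each $H_j$ is traceless and acts on a set $I_j$ of at least two levels.
- The pair $H_0,H_j$, restricted to $I_j$, satisfies the rank condition there.
- The graph joining levels that lie in a common $I_j$ is connected.

A ladder with distinct adjacent energies and one field per transition is an example. Under these assumptions, $T_\epsilon\le C\log(1/\epsilon)$ for all $\psi_0,\psi_1$.

Indeed, with only $u_j$ switched on, the propagator depends only on $\theta_j$. By Section 4.1, we can implement any gate in $SU(|I_j|)$ in logarithmic time, up to a known diagonal factor that commutes with it.

Take a spanning tree of the graph, and remove its leaves one at a time. At each step, move the amplitude of the leaf to its neighbour, taking into account the known phases from the earlier steps. After $n-1$ steps, $\psi_0$ has been moved to the root. The same procedure, designed backwards from $\psi_1$, completes the transfer. The errors of the $2(n-1)$ steps add.

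### 4.3 An uncertain transition frequency

Let $H=\theta\sigma_z+u(t)\sigma_x$, with $\mathcal T\subset(0,\infty)$. Conditions (H1) and (H2) are clear.

For (H3) we use [10, Theorem 1 and Remark 2] with $n=2$. It provides controls of arbitrarily small amplitude that transfer one eigenstate to the other, up to a phase, with error tending to zero uniformly on $\mathcal T$. Their propagators $w$ approach the set of antidiagonal matrices in $SU(2)$, uniformly in $\theta$. Each such matrix $w_0$ satisfies $w_0^3e^{tA_0}w_0=e^{-tA_0}$. Hence $w^3e^{tA_0}w\to e^{-tA_0}$, which is (H3).

Theorem 1 now gives population inversion, and indeed every gate, with error $Ce^{-cT}$. The bounds of [9, 10] for this system concern population transfer and are powers of $1/T$.

## 5 Discussion

The logarithmic time scale found in [1] for the Allen–Eberly pulse does not depend on exact solvability, on having two levels, or on infinite pulse tails. For one uncertain parameter, it is attained by finite bounded controls under (H1)–(H3), and Proposition 2 shows that it cannot be improved in general.

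The result has two limits. First, we have not estimated the constants, and the construction is not offered as a practical pulse design. Second, several uncertain parameters are covered only when they can be treated one at a time, as in Section 4.2. In particular, Theorem 1 does not cover the two-level model of [1] with $\Delta_0$ and $\Omega_0$ independently uncertain, or the simultaneous frequency and coupling dispersion of [9, 10]. The division in Step 4 uses a single variable, and we do not know whether the same rate holds for general systems with drift and several parameters.

## References

[1] F. Ticozzi, A. Ferrante and M. Pavon. Robust steering of n-level quantum systems. arXiv:quant-ph/0305161, 2003.

[2] J.-S. Li and N. Khaneja. Control of inhomogeneous quantum ensembles. *Phys. Rev. A* 73, 030302, 2006.

[3] K. Beauchard, J.-M. Coron and P. Rouchon. Controllability issues for continuous-spectrum systems and ensemble controllability of Bloch equations. *Commun. Math. Phys.* 296, 525–557, 2010.

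[4] K. R. Brown, A. W. Harrow and I. L. Chuang. Arbitrarily accurate composite pulse sequences. *Phys. Rev. A* 70, 052318, 2004.

[5] G. H. Low, T. J. Yoder and I. L. Chuang. Optimal arbitrarily accurate composite pulse sequences. *Phys. Rev. A* 89, 022341, 2014; Methodology of resonant equiangular composite quantum gates. *Phys. Rev. X* 6, 041067, 2016.

[6] Y. Tomita, J. T. Merrill and K. R. Brown. Multi-qubit compensation sequences. arXiv:0908.2593, 2009.

[7] Z. M. Rossi. A Solovay–Kitaev theorem for quantum signal processing. arXiv:2505.05468, 2025.

[8] The power of forward-only access to unknown quantum dynamics. arXiv:2612.33389, 2026.

[9] R. Robin, N. Augier, U. Boscain and M. Sigalotti. Ensemble qubit controllability with a single control via adiabatic and rotating wave approximations. arXiv:2003.05831, 2020.

[10] R. Liang, U. Boscain and M. Sigalotti. Ensemble control of n-level quantum systems with a scalar control. arXiv:2501.12357, 2025.

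[11] L. Viola and E. Knill. Robust dynamical decoupling of quantum systems with bounded controls. *Phys. Rev. Lett.* 90, 037901, 2003.

[12] I. S. B. Sardharwalla, T. S. Cubitt, A. W. Harrow and N. Linden. Universal refocusing of systematic quantum noise. arXiv:1602.07963, 2016; A. Bouland and T. Giurgica-Tiron. Efficient universal quantum compilation: an inverse-free Solovay–Kitaev algorithm. arXiv:2112.02040, 2021.

[13] Yu. P. Razmyslov. *Identities of Algebras and Their Representations.* American Mathematical Society, 1994.

[14] C. M. Dawson and M. A. Nielsen. The Solovay–Kitaev algorithm. *Quantum Inf. Comput.* 6, 81–95, 2006.
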